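# A hand proof of the third-homology table for sporadic groups, with $H_3(J_4)=\mathbb Z/2$ and $H_3(\mathbb M)=\mathbb Z/24$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Johnson-Freyd and Treumann [JT2] tabulated $H_3(G;\mathbb Z)$ for most sporadic groups and their Schur covers. Theirs is the only proof I know. It depends throughout on runs of HAP, Cohomolo and GAP, some lasting hours. We prove their table by hand, correcting one entry and sharpening another.

**Theorem.** The groups $H_3(G;\mathbb Z)$ are as follows. Here $n$ means $\mathbb Z/n$, and $[\le4]$ is a group of order dividing 4.

| $G$ | $H_3(G)$ | Schur cover | $G$ | $H_3(G)$ | Schur cover |
|---|---|---|---|---|---|
| $M_{11}$ | 8 | | $Suz$ | 4 | 24 |
| $M_{12}$ | $2\times24$ | $8\times24$ | $J_1$ | 30 | |
| $M_{22}$ | 1 | 24 | $J_2$ | 30 | 120 |
| $M_{23}$ | 1 | | $J_3$ | 15 | $3\times15$ |
| $M_{24}$ | 12 | | $J_4$ | **2** | |
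| $HS$ | $2\times2$ | $2\times8$ | $O'N$ | 8 | 8 |
| $McL$ | 1 | 1 | $Ly$ | 1 | |
| $Co_1$ | 12 | 24 | $He$ | 12 | |
| $Co_2$ | 4 | | $Fi_{22}$ | 1 | $3\times[\le4]$ |
| $Co_3$ | 6 | | $\mathbb M$ | **24** | |

**What is new.**

1. Every entry original to [JT2] is derived by hand from the inputs below. No lemma or computation of [JT2] is assumed.
2. For the Monster, [JT2] obtains $24\times[\le4]$. We obtain $24$, as conjectured in [J].
3. The entry $H_3(J_4)=0$ of [JT2] is false. Its proof takes an involution $g\in3M_{22}$ and asserts that lifts of vectors $v,vg\in2^{12}$ generate a quaternion group. But $g$ preserves a Hermitian form over $\mathbb F_4$ whose trace is the commutator form. So $(v,vg)\in\mathbb F_2$, and the lifts commute.

We do not treat the groups marked "?" in their table.

**Inputs.** We use standard subgroup structure and character tables [A, Ja, W], and the following results. Several were obtained by computer by their authors. The table entries in (I1), and all of (I2), are also quoted in [JT2].

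- **(I1)** The entries for the Mathieu groups hold, $H_3(L_3(4))=\mathbb Z/5$, and $H_4(L_3(4))=H_4(M_{22})=0$ [DE]. The entry for $2M_{12}$ holds [CLW]. The entries for $Co_1$ and $Co_0=2Co_1$ hold, and $\frac{p_1}2(\text{Leech})$ generates $H^4(Co_0;\mathbb Z)$ [JT1].
- **(I2)** $H^4(\mathbb M;\mathbb Z)$ has an element of order 24 [J]. For $V=2^{24}$ with its form $B$, we have $H^1(Co_1;V)=0$ and $H^2(Co_1;V)=\mathbb Z/2$ [I, Lemma 1.8.8], and $H^1(Co_1;\Lambda^2V^*/B)=\mathbb Z/2$ [J, §3.5].
- **(I3)** Let $G_n$ be the binary Golay modules and $T_n=G_n^*$ the Todd modules. Then $H^2(M_{22};G_{10})=H^2(M_{22}{:}2;T_{10})=0$, $H^2(M_{24};G_{11})=0$ and $H^2(M_{24};T_{11})=\mathbb Z/2$ [KM]. The faithful $L_3(2)$-module $(\mathbb Z/4)^3$ is unique up to an automorphism of $L_3(2)$, and has $H^1=H^2=\mathbb Z/2$ [Gr].
- **(I4)** $3Fi_{22}$ and $2HS$ embed, centre onto centre, in the simply connected groups $E_6(\bar{\mathbb F}_2)$ and $E_7(\bar{\mathbb F}_5)$ respectively [C, KMR].

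The framework of transfer, spectral sequences and characteristic classes is that of [JT1, JT2]. So are the easy reductions to subgroups, the use of quaternion subgroups of $2Suz$, and the use of $E_6$. The argument of §5.4 follows Quillen's method for homological stability, and §5.7 is in the spirit of Yoshida's transfer theorem.

## 2. Tools

Fix a prime $p$. Write $H^j(G)=H^j(G;\mathbb Z)_{(p)}$ and $h(G)=H^4(G)$, the dual of $H_3(G)_{(p)}$. If $N\le G$ has index prime to $p$, transfer makes $h(G)$ a direct summand of $h(N)$. Call its elements *stable*. Applying Nakayama's lemma to a complement gives:

**(2.1)** If $h(G)\subseteq X\subseteq h(N)$, and $\varphi:X\to Y$ is onto with $\varphi(h(G))\subseteq pY$, then $|h(G)|\le|X|/|Y|$.

**Values.** For $g$ of order $n$, define $\alpha(g)\in\mathbb Z/n$ by $\alpha|_{\langle g\rangle}=\alpha(g)t^2$, where $t$ is the character $g\mapsto e^{2\pi i/n}$. Write $\lambda=p_1/2$.

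- If $g$ has order 3 and $\chi(g)=0$, then $c_2(\chi)(g)=-\chi(1)/3$.
- If $g$ is an involution with $m$ eigenvalues $-1$, then $c_2(g)=\binom m2$ and $\lambda(g)=m/4$.
- A class that is nonzero on an involution which is a square has order at least 4.
- For a quaternion group, $H^4(Q_{2^n})=\mathbb Z/2^n$, generated by $c_2$ of the natural representation. The generators are the classes that are nonzero on the centre.

**Abelian groups.** For $A=(\mathbb Z/n)^r$ we have $H^2=A^*$, $H^3=\Lambda^2A^*$, and an exact sequence
$$0\to S^2A^*\to H^4(A)\to\Lambda^3A^*\to0.$$
The last map is evaluation on 3-tori. For $r=3$ and $n$ even, let $\varepsilon(\alpha)\in\mathbb Z/n$ be the value on the fundamental torus. Then
$$\alpha(a,b,c)=(\text{a quadratic form})+\tfrac n2\,\varepsilon(\alpha)\,abc.\tag{2.2}$$

**Layers.** For $N=P.J$, the Lyndon–Hochschild–Serre (LHS) spectral sequence filters $h(N)$. From the top, the quotients are subquotients of
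$$L_0=H^4(P)^J,\qquad L_1=H^1(J;H^3P),\qquad L_2=H^2(J;H^2P).$$
The bottom term consists of the classes *inflated* from $J$.

A module has no cohomology if a normal $p'$-subgroup has no fixed vector in it. Also, writing $h^i=\dim H^i(J;-)$, the long exact sequence shows:

**(2.3)** $h^1-h^0$ is subadditive on short exact sequences.

**Lemma 1.** Let $Q$ be extraspecial of order $p^{1+2m}$, of exponent $p$ if $p$ is odd. Let $Z=\langle z\rangle$ be its centre, $V=Q/Z$, and $B$ the commutator form.

(a) $H^2(Q)=V^*$, and $H^3(Q)=\Lambda^2V^*/B$ if $m\ge2$.

(b) For $p$ odd, $H^4(Q)$ modulo the image of $H^4(V)$ is the kernel of $\wedge B$ on $Z^*\otimes\Lambda^2V^*$. This has dimension $1,5,0$ for $m=1,2,\ge3$.

(c) Let $p=2$, $m\ge2$ and $Q\ne2^{1+4}_+$. Suppose $V$ is a simple $J$-module, $H^1(J;V)=0$, $V$ is not a composition factor of $\Lambda^2V$, and $(\Lambda^2V^*)^J=\langle B\rangle$. Then restriction to any $Q_8\le Q$ embeds $H^4(Q)^J$ in $2H^4(Q_8)\cong\mathbb Z/4$.

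*Proof.* In the LHS sequence for $Z$, let $y$ generate $H^2(Z)$ and let $e$ be the extension class. Then $d_3(yf)=\pm\beta(ef)$ for $f\in H^*(V;\mathbb F_p)$, where $\beta$ is the Bockstein. For $p$ odd, $e=B$ and $d_3(y^2)\neq0$, which gives (a) and (b).

For $p=2$, Quillen [Q] shows that $e,Sq^1e$ is a regular sequence, which gives (a). He also shows that $H^4(Q)\to H^4(Z)$ is zero when the faithful real irreducible has dimension at least 8, as it does in (c).

Let $\alpha$ be invariant and vanish on $Q_8$. Its component in $y\,S^2V^*$ is $0$ or $ye$, and $ye$ is nonzero on $\mathbb Z/4$. So $\alpha$ lies in $H^4(V)/d_3(yV^*)$, an extension of $\Lambda^3V^*/(B\wedge V^*)$ by $S^2V^*$. The former has no invariants, because $\mathrm{Hom}_J(V,\Lambda^2V^*)=H^1(J;V)=0$. The only nonzero invariant of the latter is $e$, which restricts to $4\ne0$ on $Q_8$. ∎

Let $\mathrm{Quad}(Z)=H^5(K(Z,2))$ be the group of quadratic forms $Z\to\mathbb Q/\mathbb Z$. For $Z=\mathbb Z/n$ it is cyclic, of order $n$ for $n$ odd and $2n$ for $n$ even. The next lemma is a form of Whitehead's exact sequence.

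**Lemma 2.** Let $Z$ be a central $p$-subgroup of $\tilde G$, with $H^2(\tilde G)=0$ and $G=\tilde G/Z$. Let $\tau:h(\tilde G)\to(Z\otimes H_2\tilde G)^*$ be evaluation on products.

(a) There is a natural exact sequence $0\to h(G)\to\ker\tau\xrightarrow{q}\mathrm{Quad}(Z)\to H^5(G)$.

(b) Let $\tilde G\to K$ identify $Z$ with $\{\pm1\}\subset SU(n)$, or with the centre of $E_6$ or $E_7$. If $\alpha$ is the pullback of the generator of $H^4(BK)$, then $q(\alpha)$ has the order of $n/8$, $2/3$ or $3/4$ in $\mathbb Q/\mathbb Z$. This also holds for $K(\bar{\mathbb F}_\ell)$ with $\ell\neq p$.

(c) If $H^3(\tilde G)=0$, then $\alpha(gz)=\alpha(g)+\alpha(z)$ for $g\in\tilde G$ and $z\in Z$ of order $p$.

*Proof.* Part (a) is the Serre spectral sequence of $B\tilde G\to BG\to K(Z,2)$, with $d_2=\tau$ and $d_5=q$.

For (b), compare with $BK\to B(K/Z)\to K(Z,2)$. The group $H^4(B(K/Z))$ consists of the invariant integral quadratic forms on the cocharacter lattice [H]. So its index in $H^4(BK)$ is the order of $\langle\xi,\xi\rangle/2$, where $\exp\xi$ generates $Z$. The last sentence follows from the natural $p$-adic equivalence $BK(\bar{\mathbb F}_\ell)\to BK$ of [FM].

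Part (c) is the Künneth formula for $Z\times\tilde G\to\tilde G$. ∎

By (a) and (I1), $H_3(12M_{22})\cong\mathrm{Quad}(\mathbb Z/12)=\mathbb Z/24$, and $H_3(2M_{22})=\mathbb Z/4$.

## 3. Primes $p\ge5$

**Sylow subgroup $S$ of order $p$ or $p^2$.** By Swan's theorem, $h(G)$ is the space of $N_G(S)$-invariant quadratic forms on $S$. It vanishes if every $g\in S$ is conjugate to some $g^a$ with $a\ne\pm1$. Among our groups this fails only for $p=5$ and $G=J_1,J_2,J_3$. There $N_G(S)$ acts as $\pm1$ on $5$, or as $D_{12}$ on $5^2$, so $h=\mathbb Z/5$.

**Sylow subgroup $p^{1+2}$.** By Lemma 1(b), $H^4$ is built from $S^2V^*$ and $\det^{-2}$.

- For $HS,McL,Co_2,Co_3$ at 5, an element of order 8 has weights $1,5$ on $V$. The resulting weights $2,6,10,12$ are nonzero mod 8.
- For $He,O'N$ at 7, $J_4$ at 11 and $\mathbb M$ at 13, the normalizer contains a scalar of order 3 or 5.

So $h=0$ in these cases.

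**The remaining cases.** Use $7^{1+4}{:}(3\times2S_7)$ and $5^{1+6}{:}4J_2.2$ in $\mathbb M$, and $5^{1+4}{:}4S_6$ in $Ly$. Each $J$ has $h(J)=0$ by the first case, and contains all scalars. The scalars kill every layer except the 5-dimensional piece of Lemma 1(b) for $Ly$. That piece is irreducible for $A_6$. So $h=0$.

## 4. The prime 3

### 4.1 Small Sylow subgroups

**Lemma 3.** A class in $h(3^{1+2}_+)$ is determined by its values, and vanishes on the centre.

*Proof.* The group has order at most 81 by Lemma 1(b). Its values on noncentral elements give functions on the four lines of $V$. Quadratic forms on $V$ give all functions of sum zero. The class $c_2$ of a character of degree 3 gives the constant $-1$. These classes therefore span, and they vanish on the centre. ∎

The group $J_4$ has one class of elements of order 3, so $h(J_4)=0$. The groups $J_2$ and $He$ have two, so $|h|\le3$. Equality holds because the characters of degree 6 of $2J_2$ and 51 of $He$ vanish on $3B$.

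Swan's theorem gives $h(J_1)=\mathbb Z/3$. The subgroup $M_{22}$ of index 100 gives $h(HS)=0$.

In $3O'N$, the Sylow subgroup $3^{1+4}$ is normalized by $2^{1+4}$, acting absolutely irreducibly and symplectically on $V$. Lemma 1(b) leaves no invariants, so $h(3O'N)=h(O'N)=0$.

### 4.2 One calculation for six groups

Let $T=(\mathbb F_9,+)$ and let $\sigma$ generate $\mathbb F_9^\times$. Then $R=\mathbb F_9T=\mathbb F_9[x,y]/(x^3,y^3)$, where $x,y$ have $\sigma$-weights $1,3$ mod 8. Let $W=R/(x^2,y^2)$, with generator of weight $w$.

For weight reasons $x$ and $y$ act as derivations on $\Lambda^2W$. Hence $\Lambda^2W=R(1\wedge x)\oplus R(1\wedge y)\cong R/(x)\oplus R/(y)$. The periodic resolutions in $x$ and $y$ give these weights:

| | $H_1(T;-)$ | $H_2(T;-)$ | $H_3(T;-)$ |
|---|---|---|---|
| $W$ | $w+\{2,6\}$ | $w+\{3,8,9\}$ | $w+\{5,9,11,15\}$ |
| $\Lambda^2W$ | $2w+\{2,6\}$ | $2w+\{4,12\}$ | |

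We use the duality $H^i(T;M^*)=H_i(T;M)^*$.

**$McL$ and $Co_2$.** Take $N=E{:}M_{10}$, where $E=3^4$ is the orthogonal module of $A_6=L_2(9)$. Over $T{:}\langle\sigma^2\rangle$ it is $W$ with $w\equiv2$ mod 4. The table gives $L_1=L_2=0$.

The group $M_{10}$ does not preserve the quadratic form, since $GO_4^-(3)=2\times S_6$. Also $\Lambda^3E^*$ is simple, so $L_0=0$. Finally $h(M_{10})=(S^2T^*)^{Q_8}=0$. Thus $h(McL)=0$. Since $McL$ has index prime to 3 in $Co_2$, also $h(Co_2)=0$.

**$3McL$ and $Ly$.** Elements of order 3 in $McL$ lift with order 3, and the three lifts of a $3B$-element are conjugate. For such an element $g\in E$, the centralizer has a Sylow subgroup $E{:}\langle t\rangle$, and the preimage $\tilde E=3^5$ is abelian. So $\langle g,t\rangle$ lifts to $P=3^{1+2}_+$.

Let $\alpha\in h(3McL)$. By Lemmas 3 and 2(c), its values on $\tilde E$ descend to an $M_{10}$-invariant quadratic form on $E$, so they vanish. Every element of order 3 is conjugate into $\tilde E$, so $\alpha|_P=0$ by Lemma 3.

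If $\alpha\neq0$, it would be represented in the LHS sequence for the centre by $\pm$ the extension class in $E^{2,2}$. That class stays nonzero on $P$. Hence $h(3McL)=0$. Since $3McL$ has index prime to 3 in $Ly$, also $h(Ly)=0$.

**$Co_3$.** Take $N=3^5{:}(2\times M_{11})$. The scalar $-1$ kills $L_2$ and $\Lambda^3E^*$. The module is not self-dual, and $h(M_{11})=0$. So only $L_1$ remains.

Over $M_{10}$, the module $\Lambda^2E^*$ has factors $\Lambda^2W$ and a twist of $W$. The first has $H^1=0$. The second has $h^1\le\dim\mathrm{Hom}_{Q_8}(T,W)=1$. So $|h|\le3$. Equality holds because $3C$ has trace 0 on the Leech lattice.

**$Suz$.** Take $N=E{:}M_{11}$, with $E$ the ternary Golay cocode. Neither $S^2E^*$ nor $\Lambda^3E^*\cong\Lambda^2E$ has invariants, so $L_0=0$.

The group $T$ permutes nine of the eleven coordinates regularly, and these span $E$. So $E$ is a cyclic $T$-module. The graded pieces of $\mathbb F_3T$ in degrees 1 and 3 are $\sigma$-irreducible, which forces $E$ to have Hilbert function $1,2,2$. The only $\sigma$-eigenline of quadrics defined over $\mathbb F_3$ is that of $xy$. Hence $E\otimes\mathbb F_9=R/(xy)$. Its generator has weight 4, because $\det\sigma=1$.

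The ideal $(xy)$ is then $W$ with $w=0$. So $H_2(T;E)=H_1(T;W)$ has weights $2,6$, and $L_2=0$.

In the complex for $H_*(T;\Lambda^2E)$, the 1-chains of weight zero are spanned by $[x]\otimes(x\wedge y^2)$ and $[y]\otimes(x^2\wedge y)$. The first is not a cycle, and $[xy]\otimes(x\wedge y)$ has nonzero boundary. So $L_1=0$ and $h(Suz)=0$.

Lemma 2 gives $|h(3Suz)|\le3$. Equality holds because the character of degree 12 of $6Suz$ vanishes on an element of order 3.

**$J_3$.** The Sylow normalizer $S{:}8$ is maximal. We have $S/S'=T$, $S'=\Omega_1(S)=3^3$ and $Z(S)=3^2$ [Ja].

Let $\tilde S$ be the preimage of $S$ in $3J_3$. The centre of $3J_3$ lies in $\tilde S'$ and has weight 0. The lower central factors of $\tilde S$ after the first therefore have weights $\{4\},\{5,7\},\{0\}$. So $\tilde S'$ is abelian, and it is elementary since the weights are distinct. As a module it is $W$ with $w=4$. It is strongly closed, so its normalizer controls fusion [AKO, I.4.7], and $h(3J_3)=h(\tilde S{:}8)$.

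The table has no weight 0, and neither have $H^4(T)$ and $H^5(T)$. So the lower layers vanish, as do all targets of differentials from $L_0$. Thus $h(3J_3)=L_0$.

The module $S^2W$ is a trivial line plus a free $R$-module of rank one, with coinvariants of weights $2w+4$ and $2w$. The module $\Lambda^3W$ is cyclic, generated in weight $3w+4$. Hence $h(3J_3)=(\mathbb Z/3)^2$.

Some class is nonzero on a torus lifting the fundamental torus of $S'$. That torus is zero in $H_3(S)$: it is the product of a class in $H_2(Z(S))$ with a loop in $S'$. So this class does not descend, and Lemma 2 gives $h(J_3)=\mathbb Z/3$.

### 4.3 $Fi_{22}$

Work in the subgroup $\Omega_7(3)$, of index prime to 3. Let $N=Q{:}J=3^{1+6}{:}(2A_4\times A_4).2$ be the parabolic of the long root $e_1+e_2$. Under $O=Q_8\times2^2$, the module $V$ is a sum of three inequivalent symplectic planes. So $L_0=L_2=0$, and every stable class vanishes on all conjugates of $Q$.

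Let $d,u,a,b$ be root elements for $e_1-e_2$, $e_3$, $e_1+e_3$, $e_2+e_3$. All four lie in the conjugate $Q'$ of $Q$ belonging to the root $e_1+e_3$. We have $J/O=\langle d,u\rangle{:}\langle s\rangle$, where $s$ is the torus element $(-1,1,-1)$.

The coinvariants $M=H_2(Q)_O$ are the sum-zero vectors in $\mathbb F_3^3$. Here $d$ acts trivially and $u$ permutes the coordinates. Thus
$$H_1(\langle d,u\rangle;M)=(d\otimes M_u)\oplus(u\otimes M^u).$$
The element $s$ negates the first summand. The second is spanned by the torus $(u,a,b)$, which lies in $Q'$. So a stable class is inflated from a quadratic form on $\langle d,u\rangle$. This group also lies in $Q'$, so the form is zero. Hence $h(Fi_{22})=0$.

Lemma 2 and (I4) now give $h(3Fi_{22})=\mathbb Z/3$.

### 4.4 The Monster

Take $N=3^{1+12}.J$ with $J=2Suz$. Since $V$ is absolutely simple and symplectic and $-1\in J$, we have $L_0=L_2=0$. Also $h(J)=0$. Put $M=\Lambda^2V^*$. It suffices to show $H^1(J;M)=0$. For then $L_1$ embeds in $H^2(J;\mathbb F_3)=\mathbb Z/3$, and (I2) gives equality.

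The group $J$ is generated by the preimages $P_1,P_2$ of $2^{4+6}{:}3A_6$ and $2^{2+8}{:}(A_5\times S_3)$, chosen to share a Sylow 2-subgroup. The normal $2^5$ of $P_1$ splits $V$ into six planes, which $P_1\cap P_2$ permutes transitively. The group $O_2(P_2)\supset2^5$ has three orbits on the planes, and the factor $S_3$ permutes the three sums.

So $M^{O_2(P_1)}$ and $M^{O_2(P_2)}$ are permutation modules of degrees 6 and 3. Shapiro's lemma gives $H^1(P_2;M)=0$. It also gives $H^1(P_1;M)=\mathrm{Hom}(3\times A_5,\mathbb F_3)$, which restricts injectively to $P_1\cap P_2$.

A cocycle normalized to vanish on $P_2$ is therefore, on $P_1$, the coboundary of a vector in $M^{P_1\cap P_2}=\langle B\rangle$. So it is zero.

## 5. The prime 2

Swan's theorem gives $h(J_1)=H^4(2^3)^{7:3}=\mathbb Z/2$. The odd-index subgroup $M_{22}$ gives $h(McL)=0$.

The group $Ly$ contains $3McL{:}2$ with odd index. The only nonzero class on that subgroup distinguishes inner from outer involutions. These are conjugate in $Ly$, so $h(Ly)=0$.

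### 5.1 $J_2$ and $J_3$

Both groups contain $C=Q{:}A_5$ with odd index, where $Q=2^{1+4}_-$ and $V$ is the projective Steinberg module. The factors of $\Lambda^2V$ are $1,1$ and the natural $SL_2(4)$-module, which has $h^1=2$. So $L_2=0$, $|L_1|\le2$ by (2.3), and $|L_0|\le4$ by Lemma 1.

The same bounds hold for the preimage $\tilde C=Q{:}2A_5$ in $2J_2$. Hence $|h(C)|\le16$ and $|h(\tilde C)|\le64$, and all classes vanish on $z$.

The 6-dimensional representation splits over $\tilde C$ as $4+2$, the 2 being the fixed space of $z$. Let $a,b$ be the second Chern classes of the summands.

Take a noncentral involution $s\in Q$ and $Q_8\le C_Q(s)$. The element $-s$ has the same trace as $z$, so it is conjugate to $z$. Conjugation carries $Q_8$ to a group $Q'\le\tilde C$ on which $a=b=1\in\mathbb Z/8$. The centre of $Q'$ is conjugate to $\langle z\rangle$, so (2.1) gives $|h(2J_2)|\le8$.

The class $c_2(6)$ restricts to $3$ on $Q_8\le2A_5$. So $h(2J_2)=\mathbb Z/8$, and Lemma 2(b) gives $h(J_2)=\mathbb Z/2$.

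By Lemma 2(b), $a+2b=c_2(4+2+2)$ descends to $C$. Map $h(C)$ to $h(Q')\times\mathbb Z/2$ by restriction and by the value at an involution of $A_5$. The class $a+2b$ and the inflated class show that this map is onto. All involutions of $J_3$ are conjugate to $z$, so (2.1) gives $h(J_3)=0$.

### 5.2 $Suz$

The group $2Suz$ contains $C=Q.J=2^{1+6}_-.Sp_4(3)$ with odd index. Here $J$ acts on $V=E_6/2E_6$ through the rotation subgroup $W(E_6)^+$, and $\Lambda^2V=1\oplus14$.

**The bottom layer.** The odd-index subgroup $SL_2(3)\wr2$ of $J$ has $h=\mathbb Z/8\times\mathbb Z/2$. Its inflated class is not stable, since the swap is conjugate in $J$ to an involution of the base. So $h(J)$ embeds in $h(SL_2(3))=\mathbb Z/8$. The class $c_2$ of a character of degree 4 shows that this is an isomorphism.

**The layer $L_2$.** A transvection has no fixed vector in $V$, so $V$ has no cohomology over any proper parabolic of $J$. The chain complex of the building then gives $H^1(J;V)=0$ and $H^2(J;V)=\mathrm{Hom}_J(\mathrm{St},V)$.

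The Steinberg module is generated by an apartment, which mod 2 is fixed by the monomial group $4\wr2$. Now $SL_2(3)\wr2$ is the stabilizer of a sublattice $D_4\subset E_6$. An element of order 4 in one factor acts on $D_4\otimes\mathbb R=\mathbb H$ as multiplication by $i$. Since $(i-1)D_4^*=D_4$, its fixed space in $V$ is $2D_4^*/2D_4$. The swap acts on this plane as a transposition of the triality group. So $|L_2|\le2$.

**The layer $L_1$.** The group $3^{1+2}$ has no fixed vector in $M=\Lambda^2V^*/B$. So $M$ has no cohomology over the Borel subgroup or over one maximal parabolic. Hence $L_1$ embeds in $H^1$ of the other, $3^3{:}GL_2(3)$. The module $M^{3^3}$ is the 2-dimensional module of the quotient $S_3$. So this $H^1$ is $\mathrm{Hom}_{S_3}(Q_8,2^2)=\mathbb Z/2$.

Thus $|h(C)|\le4\cdot2\cdot2\cdot8$. The same calculations give $H^2(C)=H^3(C)=0$.

**Stable classes.** Let $x\in C$ have order 3 and lie over a transvection $\bar x$. Then $C_C(x)/\langle z\rangle=C_J(\bar x)$. This contains one factor $SL_2(3)$, and double covers of $SL_2(3)$ split. So the $Q_8$ of that factor lifts to a group $Q'\le C$, and $h(C)\to h(Q')$ is onto. Let $t$ be the central involution of $Q'$.

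The involution classes of $2Suz$ are those of $-1,z,-z$. They are distinguished by their traces in the 12-dimensional representation of $6Suz$, which splits as $8+4$ under $z$. The element $t$ has trace 0 on the 4, so $t$ and $-zt$ are conjugate. A stable class vanishes on $z$ by Lemma 1. By Lemma 2(c) it then vanishes on $-z$ and $-1$, and so on all involutions. Hence (2.1) gives $|h(2Suz)|\le16$.

Let $c=c_2(12)=-\lambda(\text{Leech})$, so $8c=0$ by (I1). Take $Q_{16}\le2A_7$ with centre $\{\pm1\}$. Stable classes restrict into $2\mathbb Z/16$. The class $c$ restricts to a generator of this group, since it is $6$ on $Q_8$. So $h(2Suz)=\langle c\rangle\oplus Y$ with $|Y|\le2$.

On $Q_8\le Q$ we have $c=4$. So $h(2Suz)$ lies in the group $X$ of classes having order at most 2 on $Q$, and $|X|\le64$. Applying (2.1) to $X$ gives $h(2Suz)=\langle c\rangle=\mathbb Z/8$. Lemma 2(b) gives $h(Suz)=\mathbb Z/4$.

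### 5.3 The Monster

Take $C=Q.Co_1$ with $Q=2^{1+24}$. The factors of $\Lambda^2V$ are $1,274,1$, so Lemma 1(c) applies. By (I2), $|L_1|=|L_2|=2$.

Let $x,x'\in C$ have order 3 and lie over the classes $3C,3A$ of $Co_1$. Both are in the Monster class $3B$, with centralizer $3^{1+12}.2Suz$. The groups
$$C_C(x)=2^{1+6}.3^{1+4}.Sp_4(3),\qquad C_C(x')=6Suz$$
are the centralizers of $6E$ and $6B$. They have odd index in $C_{\mathbb M}(x)$ and $C_{\mathbb M}(x')$.

**Stable classes have order at most 2 on $Q$.** On $C_{\mathbb M}(x)$ a stable class is a multiple of $c$, by §5.2. On $C_Q(x)=2^{1+6}$, the 12-dimensional representation is the irreducible of degree 8 plus linear characters. So $2c$ vanishes on a $Q_8$ in this group. Now apply Lemma 1(c).

**No nonzero inflated class is stable.** By (I1), the class of order 2 in $h(Co_1)$ pulls back to $4\lambda$ on $Co_0$. Let $\alpha$ be its inflation to $C$. On $C_C(x')$ we have $\alpha=4c\ne0$.

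The image $3^{1+4}{:}Sp_4(3)$ of $C_C(x)$ lifts to $Co_0$. Its involutions have trace $\pm8$, because an involution of trace 0 centralizes no $3C$-element. So $\lambda$ vanishes on them, and does not generate $h(Sp_4(3))=\mathbb Z/8$. Hence $\alpha$ vanishes on $C_C(x)$. If $\alpha$ were stable, it would vanish on $C_{\mathbb M}(x)$, and so on the conjugate group $C_{\mathbb M}(x')$. This is a contradiction.

Therefore $|h(\mathbb M)|\le2\cdot2\cdot2$, and (I2) gives $h(\mathbb M)=\mathbb Z/8$.

### 5.4 $Co_3$

The odd-index subgroup $C=2Sp_6(2)$ is the spin cover of $W(E_7)^+$. It acts on the Gosset polytope with 56 vertices, transitively on ordered simplices of each dimension $i\le4$. Consider the spectral sequence
$$E^1_{ij}=H_j(C_i;\mathbb Z^{\rm or})_{(2)}\Rightarrow H_{i+j}(C)_{(2)}.$$
The first stabilizers are
$$C_0=Sp_4(3),\qquad C_1=(2^{1+4}_-.A_5).2,\qquad C_2=(3\times2A_5).2,$$
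where the final 2 reverses orientation. In total degree 3:

- $|E^1_{03}|=8$, by §5.2.
- $E^1_{21}=H_1(\mathbb Z/2;\mathbb Z^-)=0$.
- $E^2_{30}=0$, since a 4-simplex has five facets.
- $|E^2_{12}|\le2$. Indeed $|H_2(2^{1+4}_-.A_5)|\le2$, by the module structure in §5.1. The remaining piece $H_2(\mathbb Z/2;\mathbb Z^-)$ is hit by $E^1_{22}$, since a triangle has three edges.

So $|h(C)|\le16$. The class $\lambda(\mathbb R^7)$ generates $h(Q_8)$ for $Q_8\le W(D_4)$ acting on $\mathbb H$, and this $Q_8$ lifts to $C$. Its central involution is a square, so it is conjugate into $McL$, where all classes vanish. By (2.1), $|h(Co_3)|\le2$. Finally, $\lambda(\text{Leech})$ is nonzero on $2B$, which has trace 0.

### 5.5 $He$

Take $N=E{:}3S_6$ with $E=\mathbb F_4^3$. The normal 3 has no fixed vector, so $L_2=0$.

Its fixed space in $\Lambda^2E^*$ has $A_6$-factors $4,4',1$ and no invariants. Each 4 has $h^1=1$, so $|L_1|\le2$ by (2.3). Its fixed space in $\Lambda^3E^*$ is $\mathbb F_4\det$, on which odd permutations act semilinearly. So $|L_0|\le2$.

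Suppose a stable class $\alpha$ is inflated from $\beta\in h(S_6)$. Since $E$ meets both involution classes of $He$, the class $\beta$ vanishes on involutions, and hence on four-groups.

The subgroup $2^2.L_3(4)$ shows that some noncentral $y\in3A_6$ is $He$-conjugate to a generator of the normal 3. A Sylow 2-subgroup of $N_N(\langle y\rangle)$ has order 16 and maps onto a four-group in $S_6$. So $\alpha$ vanishes on it. It is also Sylow in $N_{He}(\langle y\rangle)=3S_7$, which contains a conjugate of the complement $3S_6$. Thus $\beta=0$, and $|h(He)|\le4$.

The real character of degree 7650 has value 90 on $2A$, which is a square. There $\lambda=945$ is odd. So $h(He)=\mathbb Z/4$.

### 5.6 $Fi_{22}$, $Co_2$, and the upper bound for $J_4$

**Lemma 4.** For $M_{22}$ we have $h^1(\Lambda^2G_{10})=0$, $h^1(34)=1$ and $h^1(\Lambda^2T_{10})\le1$. Also $(\Lambda^3G_{10})^{M_{22}}=0$ and $\dim(\Lambda^3T_{10})^{M_{22}}\le1$.

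*Proof.* Over $L=L_3(4)$, the module $G_{10}$ has no invariants. Its factors are $1$ and the module $H$ of Hermitian $3\times3$ matrices.

Over a parabolic $U{:}SL_2(4)$, the factors of $H$ from the bottom are the Steinberg module, $U$, and $1$. The first has $H^1=0$. The second has $H^1=H^1(SL_2(4);U)\oplus\mathrm{End}(U)=\mathbb F_4^2$. A cocycle $f$ on $U$ satisfies $(u-1)f(v)=(v-1)f(u)$, so $u\mapsto\mu u$ lifts to $H$ only if $\mu=\bar\mu$. By (2.3), $h^1(L;H)\le2$, and so $h^1(L;G_{10})\le1$.

Now use Shapiro's lemma for the surjections from $\mathbb F_2^{22}$ onto $\mathbb F_2$ and onto $T_{10}$. Neither kernel maps onto $G_{10}$. For the first, the stabilizer of a pair fixes no vector of $G_{10}$. For the second, such a map would force two independent invariants in $\mathbb F_2^{22}$. Hence $H^1(M_{22};G_{10})$ and $\mathrm{Ext}^1(T_{10},G_{10})$ have dimension at most 1.

Since $G_{10}$ is not self-dual, $H^1(\Lambda^2G_{10})$ embeds in this Ext group. Its elements give extensions with an invariant nondegenerate quadratic form. The even-weight module modulo the all-ones vector is an extension with no such form: the only candidate is $\mathrm{wt}/2$, and $22/2$ is odd. It is therefore the unique nonsplit extension, and $H^1(\Lambda^2G_{10})=0$.

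The form $|a\cap b\cap c|$ on the code gives a surjection $\Lambda^2G_{10}\to T_{10}$. Its kernel has factors $34,1$ and has $h^0=h^1=0$. So $h^1(34)=1$. Dually, $\Lambda^2T_{10}$ has factors $G_{10},34,1$. This bounds its $h^1$ by (2.3), and bounds $(\Lambda^3T_{10})^{M_{22}}\subseteq\mathrm{Hom}_{M_{22}}(G_{10},\Lambda^2T_{10})$.

Finally, an invariant alternating 3-form $f$ on $T_{10}$ is constant on triples of distinct points. Summing $f(i,j,k)$ over $k$ in a hexad containing $i$ but not $j$ shows that the constant is zero. ∎

By (I1) and the LHS sequence, $|h(M_{22}{:}2)|\le4$. On the two classes of outer involutions, $c_1(\mathrm{sgn})^2$ and $\lambda(\mathbb R^{24})$ have values $(1,1)$ and $(0,1)$. So these involutions detect $h(M_{22}{:}2)$.

**$Fi_{22}$.** For $N=T_{10}{:}M_{22}$, every layer vanishes by Lemma 4, (I1) and (I3). So $h(Fi_{22})=0$, and $|h(2Fi_{22})|\le4$ by Lemma 2.

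**$Co_2$.** For $N=G_{10}{:}M_{22}{:}2$ we have $|L_0|,|L_1|\le2$ and $L_2=0$. The normal subgroup meets every class of involutions, so stable inflated classes vanish. The class $\lambda(\text{Leech})$ is nonzero on $2C$, which is a square. So $h(Co_2)=\mathbb Z/4$.

**$J_4$.** Take $C=Q.3M_{22}{:}2$ with $Q=2^{1+12}$. The normal 3 kills $L_2$. Its fixed space in $\Lambda^2V^*/B$ has factors $34,1$ and no invariants, so $L_1=0$.

Both outer involution classes lift to involutions of $6M_{22}{:}2\le C$, and $Q$ meets both involution classes of $J_4$. So stable inflated classes vanish. By Lemma 1(c), $h(J_4)$ embeds in $h(Q_8)$ for every $Q_8\le Q$.

Choose $Q_8\le C_Q(x)=2^{1+4}$, with $x$ of order 3. All elements of order 3 are conjugate, so $C_{J_4}(x)=6M_{22}$, with central involution conjugate to $z$. Stable classes vanish on that involution, whereas $c_2(10)\in h(2M_{22})=\mathbb Z/4$ does not. So stable classes have order at most 2 on $Q_8$, and $|h(J_4)|\le2$.

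### 5.7 A nonzero class on $J_4$

Let $N=E{:}M_{24}$, where $E=T_{11}$ is the even part of the cocode $T_{12}=\mathbb F_2^{24}/G_{12}$.

**Step 1: a nonzero class $\kappa\in L_1$.** Consider the linear sections $\sigma:T_{12}\to\mathbb F_2^{24}$ whose images have only weights $0,1$ mod 4. Adding $\phi\in\mathrm{Hom}(T_{12},G_{12})$ to any section changes $\mathrm{wt}(\sigma x)$ by $2\phi(x,x)$ mod 4. Since $\binom{\mathrm{wt}(\sigma x)}2$ is quadratic in $x$, such sections exist. They form a torsor under $\Lambda^2G_{12}$.

This torsor defines $\tilde\kappa\in H^1(M_{24};\Lambda^2G_{12})$. Let $\kappa$ be its image in $L_1=H^1(M_{24};\Lambda^2G_{11})$.

If $\kappa=0$, the surjection onto $E$ from the even-weight module modulo all-ones would split. As $G_{11}^{M_{22}}=0$, a splitting would send each pair to that pair. But the pairs span a space of dimension 22. So $\kappa\ne0$.

**Step 2: $\kappa$ survives.** By naturality, $d_2\kappa$ is the image of $d_2\tilde\kappa$ under
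$$H^3(M_{24};G_{12})\to H^3(M_{24};G_{11}).$$
We show that this map is zero. Since $H^3(M_{23};\mathbb F_2)=0$, the source is a quotient of $H^2(M_{24};T_{12})$. Since $H^2(M_{24};\mathbb F_2)=0$, that is a quotient of $H^2(M_{24};T_{11})=\mathbb Z/2$. Since $H^2(M_{24};G_{11})=0$, the kernel of the map is $H^3(M_{24};\mathbb F_2)=\mathbb Z/2$. So the kernel is the whole source.

The later differentials vanish because $N$ splits. Thus some $\alpha\in h(N)$ has leading term $\kappa$.

**Step 3: if $E'\neq E$ is a conjugate of $E$, then $|E':E'\cap N|\ge4$.** Suppose not. Put $U=E\cap E'$ and $F=(E'\cap N)/U\le M_{24}$. Then $F$ centralizes $U$, and $|F||U|\ge2^{10}$.

The $2B$-involutions of $E$ are the pairs $b$, and $O_2(C_{J_4}(b))=E$. So $U$ contains no pair. Hence $|E/U|\ge24$ and $|F|\ge16$. So $F$ is not semiregular on 24 points, and contains an involution $s$ with eight fixed points.

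The group $C_E(s)$ has order $2^7$. Fixing one of the eight points, its sums with the eight are distinct modulo $U$. So $|U|\le2^4$ and $|F|\ge2^6$. The elementary abelian subgroups of $M_{24}$ of this size are the normal $2^6$ of a sextet group or a trio group. This forces $|U|=2^4$. But these groups fix subspaces of $E$ of dimension only 1 and 3, a contradiction.

**Step 4: transfer.** Transfer from a proper subgroup of an elementary abelian group is zero on $H^j$ for $j>0$.

Let $P\le N$ be a 2-group with $|E:E\cap P|\ge4$, and choose a $P$-invariant chain $E\cap P<E_1<E$. Each of the transfers $P\to PE_1\to PE$ is zero on the positive rows of the LHS sequence. So the transfer from $P$ to $N$ lands below the layers $L_0$ and $L_1$.

By Step 3, this applies to a Sylow 2-subgroup of $N\cap N^g$ for every $g\notin N$. The double coset formula then shows that $\mathrm{res}_N\mathrm{tr}_N^{J_4}\alpha$ still has leading term $\kappa$. Hence $h(J_4)=\mathbb Z/2$.

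### 5.8 $HS$ and $O'N$

Both groups have an odd-index subgroup $N=A.L_3(2)$ with $A=4^3$. It is split in $HS$. In $O'N$ it is nonsplit and has elements of order 16.

**Lemma 5.** An $L_3(2)$-invariant class $\alpha\in h(A)$ is determined by $\varepsilon(\alpha)$. It has the same value on all elements of order 4, namely $2\varepsilon(\alpha)$.

*Proof.* The module $S^2A^*$ has no trivial composition factor, which gives the first claim. Restriction to $2A$ kills $\Lambda^3$, so for the same reason $\alpha$ vanishes on $2A$. The quadratic form in (2.2) is then even, and $\alpha(g)$ depends only on $g$ mod $2A$. By transitivity it is constant off $2A$. Taking the third difference in (2.2) gives the constant. ∎

**$HS$: upper bound.** The orbits on $A^*$ have lengths $1,7,14,42$, and the character of degree 22 restricts to $A$ as $1+7+14$. So $A$ has elements of order 4 and trace 2. The two classes $4B,4C$ of trace 2 meet $M_{22}$, and $4A$ meets $A$. By (I1) and Lemma 5, a stable class vanishes on all elements of order 4 and has $\varepsilon$ even. Also $|L_1|=2$ by (I3).

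Suppose a stable class $\alpha$ lies below $L_0$ and $L_1$. Let $r\in L_3(2)$ have order 4. On $A{:}\langle r\rangle$ we have $\alpha=\chi\rho+k\rho^2$, where $\rho$ is a faithful character of $\langle r\rangle$ and $\chi\in(A^*)^r$.

The nonsplit extension does not split over $\langle r\rangle$, since it has elements of order 16. So if the $L_2$-component of $\alpha$ is nonzero, then $\chi$ is not a norm. By duality, $\chi(a)\ne0$ for some $a$ of norm zero. Then $r$ and $ar$ have order 4 and different values, which is impossible.

So $\alpha$ is inflated from $h(L_3(2))=\mathbb Z/4$, which is detected on $r$. Thus $\alpha=0$, and $|h(HS)|\le4$.

**$HS$: lower bound.** By (I4) and Lemma 2, some $\eta\in h(2HS)$ has $q(\eta)$ of order 4. The $A_5$ centralizing a $5B$-element lifts to $2A_5$. By naturality of $q$, the class $\eta$ generates $h(2A_5)=\mathbb Z/8$. So $4\eta$ is a nonzero element of $h(HS)$. The preimage of $A$ is $2\times A$, so $\varepsilon(4\eta)=0$.

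The class $\lambda(22)$ has order 2 by §5.4. On $A$ the summand 14 is toral and contributes nothing to $\varepsilon$. The summand 7 has $\lambda=1$ on every involution of $A/2A$, so it contributes nontrivially by (2.2). Hence $h(HS)=2\times2$.

By Lemma 2, $h(2HS)$ has order 16. It contains $2\times2$ and an element of order 8, so it is $2\times8$.

**$O'N$: setup.** An involution centralizer is $C=K{:}\langle s\rangle$. Here $K=4_2{\cdot}L_3(4)$ contains $A$ and has centre $\langle w\rangle\le A$. The involution $s$ normalizes $A$ and induces the unitary automorphism.

Let $U=4^2{\cdot}L_3(4)$, with centre $D$. Three characters $\phi_i:D\to\mathbb Z/4$ with sum zero define its quotients of type $4_2$. Say $K=U/Z$ with $Z=\ker\phi_1$. By (I1) and Lemma 2,
$$h(U)=\mathrm{Quad}(D),\qquad h(K)=\langle\phi_1^2/8,\ \phi_1\phi_2/4\rangle,\qquad\ker\tau=\langle\phi_1^2/8\rangle.$$

Lifts to $U$ of a basis of $A/\langle w\rangle$ have a commutator generating $Z=H_2(K)_{(2)}$. Otherwise they would commute in a cover $4_1{\cdot}L_3(4)$, whose faithful characters vanish on the classes of order 4. So $\tau(\alpha)$ may be identified with $\varepsilon(\alpha|_A)$.

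**$O'N$: upper bound.** Let $\alpha$ be stable and vanish on $K$. Every element of order 2 or 8 is a square, hence conjugate into $K$. So $\alpha$ vanishes on such elements.

Choose $e\in A$ so that $e,e^s$ generate $A/\langle w\rangle$. Then $\langle e,s\rangle=4\wr2$. The layer $H^1(\langle s\rangle;H^3K)=\mathbb Z/2$ restricts isomorphically to this subgroup.

The only nonzero class of $4\wr2$ vanishing on the base and on $s$ is $4c_2$ of the natural representation. That class is nonzero on an element of order 8. So $\alpha$ has no component in this layer. It is then inflated from $\langle s\rangle$, and so zero. Thus $h(O'N)\subseteq h(K)$.

A faithful character of $K$ of degree 20 vanishes on noncentral involutions. So $c=c_2(20)$ has the odd value 45 there. Hence $c$ generates $\ker\tau$ and has order 4 on $A$. A stable class in $\ker\tau$ vanishes on $A$ by Lemma 5, so it lies in $\langle4c\rangle$. Therefore $|h(O'N)|\le4\cdot2$.

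**$O'N$: lower bound.** The involution $s$ acts on $D$ as $-1$, so it fixes $h(U)$. There is an automorphism $f$ of $U$ that commutes with $s$, fixes $Z$ pointwise, and sends $\phi_2$ to $\phi_1+\phi_2$. Indeed, a field automorphism or its product with $s$ does this.

The extension $Z\to U{:}\langle s\rangle\to C$ gives a fibration
$$BU\to BC\to K(Z,2)_{h\langle s\rangle},$$
on which $f$ acts over the base. As $H^j(U)=0$ for $0<j<4$, the only obstruction to $\beta\in h(U)$ coming from $C$ is its transgression. This is the same for $\beta$ and $f\beta$. Taking $\beta=\phi_2^2/8$, we find that $f\beta-\beta=\phi_1^2/8+\phi_1\phi_2/4$ comes from a class $\alpha\in h(C)$. So $\varepsilon(\alpha)$ is odd.

Let $\gamma=\mathrm{tr}_C^{O'N}\alpha$, and compute $\varepsilon(\gamma)$ by the double coset formula. The group $A$ centralizes exactly seven involutions, and each contributes an odd value. The other orbits contribute values on tori in proper subgroups of $A$, which are even. So $\varepsilon(\gamma)$ is odd.

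By Lemma 5, $\gamma(g^4)=2$ for $g\in N$ of order 16. So $\gamma$ has order at least 8, and $h(O'N)=\mathbb Z/8$.

Sections 2–5 determine every primary component of every entry not quoted in (I1), up to the stated bound for $6Fi_{22}$. This proves the Theorem. ∎
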